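\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz,hyperref}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\KhRN}{\operatorname{KhR}_N}
\newcommand{\Sz}{\mathcal{S}_0^N}
\newcommand{\cS}{\underline{\mathcal{S}}_0^{N}}
\newcommand{\cSz}{\underline{\mathcal{S}}_0^{N,\alpha}}
\newcommand{\ap}{\langle\alpha'\rangle}

\begin{document}

\title{Skein lasagna modules and moving cocores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manolescu, Walker and Wedrich computed the skein lasagna module of a four-manifold from its handles. We give a simpler proof of their formula, over the integers and for every $N$, in which one lemma accounts for the handles of index two, three and four. Instead of following a generic isotopy of a surface past a cocore, we keep the surface still and move the cocore. General position enters only through Sard's theorem and the Morse position of a tangle.
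\end{abstract}

\maketitle

\section{Introduction}

Khovanov--Rozansky homology \cite{KR} is an invariant of links in $S^3$ that is functorial under cobordisms. Morrison, Walker and Wedrich \cite{MoWW} used it to define the \emph{skein lasagna module} $\Sz(W;L)$ of a four-manifold $W$ with a link $L$ in its boundary. This group is spanned by decorated surfaces in $W$, subject to relations that hold in four-balls. Most calculations of it rest on handle formulas, including those by which Ren and Willis \cite{RW} detected exotic four-manifolds. The first such formula, for $2$-handlebodies, is due to Manolescu and Neithalath \cite{MN}. The general one is the main theorem of Manolescu, Walker and Wedrich.

\begin{theorem}[{\cite[Theorems 1.2 and 3.10]{MWW}}]
\label{Thm:main}
Let $W_4$ be built from $W_1=\natural^m(S^1\times B^3)$ by adding $2$-handles along a framed link $K$, then $3$-handles along spheres $S_1,\dots,S_p$, and then $4$-handles. For any framed link $L\subset\del W_4$, the group $\Sz(W_4;L)$ is the quotient of the cabled skein lasagna module $\cS(W_1;K,L)$ in which each $S_j$, decorated with $d$ dots, acts as $0$ for $d<N-1$ and as $1$ for $d=N-1$. (Theorem~\ref{thm:main} gives the full statement, with gradings and homology classes.)
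\end{theorem}

The proof in \cite{MWW} has four parts. For $2$-handles it adapts the argument of \cite{MN}, which makes an isotopy of surfaces generic with respect to the cocores and follows the intersection points as they are braided, created and cancelled. For $3$-handles, a second study of generic isotopies yields a coequalizer of two maps, defined on a skein module with an auxiliary unknot in the boundary. A third part splits off this unknot and carries the two maps through the $2$-handle isomorphism. The $4$-handles require one more general position argument from \cite{MN}.

General gluing theorems have since been proved by Blackwell, Krushkal and Luo \cite{BKL} and by Martin, Stelow and Wattal \cite{MSW}. The latter derive handle formulas from theirs, but for the bijectivity of the $2$-handle map they return to the argument of \cite{MN}. Variants for other link homologies appear in \cite{RW,MS}, and \cite{Notes} is an exposition.

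Here we treat all three indices by one argument. A handle $D^k\times D^{4-k}$ has a whole family of cocores $\{x\}\times D^{4-k}$, and by Sard's theorem a given surface can be cut along almost every one of them. Lemma~\ref{lem:move} says that, modulo the relations of the theorem, the result does not depend on $x$. This is a statement about a single surface. It comes down to one picture, the same for $k=2$ and $k=3$: tube a paraboloid to a small sphere, and cut the neck. Invariance under isotopy then follows at once, because at each instant some cocore is transverse to the surface and stays so for a while.

In particular, no isotopy is made generic or broken into elementary moves. Moreover, the ribbon relation for $2$-handles and the sphere relation for $3$-handles arise as one relation, already in the form that Theorem~\ref{Thm:main} requires. We therefore need neither the coequalizer, nor the auxiliary unknot, nor a gluing theorem. No handle formula from the literature is assumed. The coequalizer theorem and the $1$-handle formula of \cite{MWW} come out as by-products.

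Several ingredients are borrowed. The capping map, and the plan of inverting it by cutting, are from \cite{MN}. The description of a $3$-handle by dotted spheres is noted in \cite[Remark 3.9]{MWW}. Cuts along two parallel hypersurfaces are compared in \cite[Section 7]{MN} and in \cite{MSW}, in order to pass an input ball from one side to the other. Letting a regular value depend on a parameter is a familiar device, used for instance in the study of cobordism categories \cite{GMTW}. Tubing to a small sphere is the classical finger move.

\medskip
{\bf Organization of the paper.} Section~\ref{sec:prelim} recalls the definitions and the two local relations that we use. Section~\ref{sec:handles} contains the proof of Theorem~\ref{Thm:main}. Section~\ref{sec:one}, which that proof does not need, applies the same method to $1$-handles.

\medskip
{\bf Conventions.} Manifolds are smooth, compact and oriented, and corners are rounded without comment. Links and surfaces carry orientations and normal framings. Coefficients are in $\Z$, except in Section~\ref{sec:one}.

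\section{Preliminaries}
\label{sec:prelim}

\subsection{Skein lasagna modules}
We use the definition of \cite[Section 5.2]{MoWW}. A \emph{lasagna filling} $F$ of $(W,L)$ has three ingredients:
\begin{itemize}
\item finitely many disjoint \emph{input balls} $B_i$ in the interior of $W$;
\item a surface $\Sigma$, properly embedded in their complement, which ends on $L\subset\del W$ and on links $L_i\subset\del B_i$;
\item homogeneous labels $v_i\in\KhRN(\del B_i,L_i)$.
\end{itemize}
Its bidegree is $\sum_i\deg v_i+(0,(1-N)\chi(\Sigma))$. By functoriality \cite{ETW,MoWW}, a filling of a four-ball evaluates to an element in the homology of its boundary link.

The group $\Sz(W;L)$ is generated by fillings, modulo multilinearity in the labels, isotopy rel $\del W$, and \emph{replacement}: an input ball labelled $v$ may be traded for any filling of that ball which evaluates to $v$. For example, an input ball may be shrunk, with the surface extended by a product. Let $H_2^L(W)$ be the set of classes in $H_2(W,L)$ with boundary $[L]$. Sorting fillings by their classes splits $\Sz(W;L)$ into summands $\Sz(W;L,\alpha)$, for $\alpha\in H_2^L(W)$.

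The homology of the unknot is the Frobenius algebra $\Z[X]/(X^N)$, whose counit and comultiplication satisfy
\[
X^d\mapsto\eps_d:=\begin{cases}0&\text{if } d<N-1,\\ 1&\text{if } d=N-1,\end{cases}
\qquad\qquad
1\mapsto\sum_{d+e=N-1}X^d\otimes X^e;
\]
see \cite[Section 2.1]{MN}. Throughout, $0\le d\le N-1$. A \emph{dot} is a small input ball that meets a sheet in an unknot labelled $X$, and $(d\bullet)$ indicates $d$ dots. By replacement, the two formulas become local relations in every skein lasagna module.
\begin{itemize}
\item \emph{The sphere relation.} A sphere with $d$ dots that bounds a three-ball disjoint from the rest of the filling may be erased, at the cost of a factor $\eps_d$.
\item \emph{Neck cutting.} A filling in which two sheets are joined by a tube equals the sum, over $d+e=N-1$, of the fillings without the tube and with $d$ and $e$ dots at its two feet.
\end{itemize}

\subsection{Cobordism maps}
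A dotted cobordism in $I\times\del W$ induces a map of skein lasagna modules: attach it to a filling and absorb the collar into $W$. In particular, let $A\subset\del W\setminus L$ be a connected surface, possibly closed. Push its interior into the collar, give it $d$ dots, and take the union with $I\times L$. We denote the resulting map by
\[
\psi_A^{[d]}\colon\Sz(W;L)\to\Sz(W;L\cup\del A).
\]

\section{Two-, three- and four-handles}
\label{sec:handles}

\subsection{Generators and relations}
Fix $k\in\{2,3,4\}$. Let $W$ be any four-manifold, and let $W'=W\cup H$, where the handle $H=D^k\times D^{4-k}$ is attached along $S^{k-1}\times D^{4-k}\subset\del W\setminus L$. Give $D^k$ either orientation, and orient $S^{k-1}$ as its boundary.

A \emph{configuration} is a closed framed submanifold $P$ of codimension two in the interior of $D^{4-k}$. It determines a link $K(P)=S^{k-1}\times P$ in $\del W$. A \emph{cell} is a $(3-k)$-dimensional ball $a$ embedded in the interior of $D^{4-k}\setminus P$. It determines a surface $S^{k-1}\times a$ in $\del W$. Explicitly:
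\begin{itemize}
\item If $k=2$, then $P$ is a finite set of framed, hence signed, points, and $K(P)$ is a cable of the attaching circle. A cell is an arc, with either orientation, and $S^1\times a$ is a ribbon bounded by two further strands of opposite signs.
\item If $k=3$, then $P$ is empty, a cell is a point, and $S^2\times a$ is a copy of the attaching sphere, with the orientation fixed above.
\item If $k=4$, then $P$ is empty and there are no cells.
\end{itemize}
A path $b$ of configurations moves $K(P)$ by an isotopy. We write $\beta(b)$ for the cobordism map of its trace.

\begin{definition}
Let $Q$ be the quotient of $\bigoplus_P\Sz(W;L\cup K(P))\{(1-N)|P|\}$ by the relations
\begin{align}
\beta(b)v&\sim v&&\text{for all paths $b$ starting at $P$,}\label{eq:braid}\\
\psi^{[d]}_{S^{k-1}\times a}(v)&\sim\eps_d\,v&&\text{for all cells $a$ and all $d$,}\label{eq:cell}
\end{align}
where $v$ lies in the summand indexed by $P$. Braces denote a shift of the quantum grading.
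\end{definition}

A filling of $(W,L\cup K(P))$ can be capped off with the disks $D^k\times P$ to give a filling of $(W',L)$. Capping respects \eqref{eq:braid}, because the disks can follow the path $b$. It respects \eqref{eq:cell} by the sphere relation, because $S^{k-1}\times a$ caps off to the boundary of the three-ball $D^k\times a$. We obtain a map of bigraded groups
\[
\Phi\colon Q\to\Sz(W';L),
\]
which we will show to be an isomorphism.

\subsection{Cutting along a cocore}
Let $\pi\colon H\to D^k$ be the projection, let $C_x=\pi^{-1}(x)$, and let $U\subset D^k$ be the open ball $|x|<1/2$. A point $x\in U$ is \emph{regular} for a filling $F$ of $(W',L)$ if $C_x$ misses the input balls and is transverse to the surface $\Sigma$. This is an open condition on the pair $(F,x)$. When it holds, $\Sigma\cap C_x=\{x\}\times P$ for a configuration $P$.

To cut along $C_x$ we pass to polar coordinates around it. Fix a smooth function $\rho\colon[0,1]\to[0,1]$ that equals $1$ near $0$, equals $0$ near $1$, and has $|\rho'|\le2$. For $x\in U$, the map $z\mapsto z+\rho(|z|)x$ is a diffeomorphism of $D^k$, since $|\rho'||x|<1$. Glue $[0,1]\times S^{k-1}\times D^{4-k}$ to the attaching region of $W$ along its end $r=1$, and define
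\[
\phi_x\colon W\cup\bigl([0,1]\times S^{k-1}\times D^{4-k}\bigr)\to W',
\qquad \phi_x|_W=\mathrm{id},\quad
\phi_x(r,\theta,\zeta)=(r\theta+\rho(r)x,\ \zeta).
\]
This map collapses the end $r=0$ onto $C_x$ and is a diffeomorphism elsewhere. We identify its domain with $W$ by absorbing the collar.

Suppose that $x$ is regular for $F$. Near $C_x$, each sheet of $\Sigma$ is a graph $\zeta=f(z)$. Its preimage is the graph $\zeta=f(x+r\theta)$, which is smooth up to $r=0$. Thus $\phi_x^{-1}(F)$ is a filling of $(W,L\cup K(P))$, and we set
\[
c_x(F):=[\phi_x^{-1}(F)]\in Q.
\]

\begin{lemma}
\label{lem:const}
Let $F_\tau$ be an isotopy of fillings and $x_\tau$ a smooth path in $U$. If $x_\tau$ is regular for $F_\tau$ at all times, then $c_{x_\tau}(F_\tau)$ is constant.
\end{lemma}

\begin{proof}
The fillings $\phi_{x_\tau}^{-1}(F_\tau)$ vary smoothly, and so do their configurations $P_\tau$. Attach to each of them the trace of the path from $P_\tau$ back to $P_0$. By \eqref{eq:braid} this does not change their classes in $Q$, and the new family is an isotopy rel $\del W$.
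\end{proof}

\subsection{Moving the cocore}

\begin{lemma}
\label{lem:move}
Let $V\subset U$ be an open ball such that $\pi^{-1}(V)$ misses the input balls of $F$. Then $c_x(F)=c_y(F)$ for any two regular points $x,y\in V$.
\end{lemma}

\begin{proof}
Assume $x\ne y$. By Lemma~\ref{lem:const}, we may translate the segment $[x,y]$ slightly. Sard's theorem, applied to $\pi|_\Sigma$ followed by the projection along $y-x$, therefore lets us assume that $\Sigma$ is transverse to
\[
M=[x,y]\times D^{4-k}.
\]
The intersection $T=\Sigma\cap M$ is a tangle if $k=2$, a finite set if $k=3$, and empty if $k=4$. A point of $[x,y]$ fails to be regular exactly when it is a critical value of the height function $\pi\colon T\to[x,y]$. (For $k=3$, every point of $T$ is critical.) If there are no critical points, Lemma~\ref{lem:const} finishes the proof. So let $k\le3$. We will remove the critical points.

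We are free to isotope $F$ inside $\pi^{-1}(V)$, away from $C_x\cup C_y$. We use this to arrange that there are finitely many critical points $q$, and that near each of them $\Sigma$ is the paraboloid
\begin{equation}
\label{eq:paraboloid}
|t|^2+|u|^2=s,\qquad w=0.
\end{equation}
Here $(s,t)\in\R\times\R^{k-1}$ and $(u,w)\in\R^{3-k}\times\R$ are orthonormal coordinates on the two factors of $H$, centered at $q$, with the $s$-axis along $[x,y]$. To achieve this when $k=2$, first isotope $T$ within $M$ so that its critical points are finitely many parabolic cups and caps. Then \eqref{eq:paraboloid} holds along $M=\{t=0\}$, as it does automatically when $k=3$. By transversality, $\Sigma$ is a graph over the $(t,u)$-plane near $q$. Interpolating between this graph and the paraboloid with a bump function changes neither $T$ nor the transversality. When $k=3$ the $s$-axis may be pointed either way, and we choose the direction for which the paraboloid is oriented as the boundary of the region $s\ge|t|^2$ in $D^3$.

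By Lemma~\ref{lem:const}, $c_z(F)$ is constant as $z$ moves along $[x,y]$ between critical values. We may thus assume that $x$ and $y$ lie on opposite sides of one critical value, at a distance $\delta$ from it that is as small as we like. Let $q$ be a critical point over this value. By the symmetry between $x$ and $y$, suppose that $x$ is the endpoint with $s=-\delta$.

In the three-space $\{w=0\}$, let $\sigma$ be the round sphere of radius $\delta/2$ centered at $(s,t,u)=(-\delta,0,0)$. Join it to the vertex of the paraboloid by a thin tube around the $s$-axis, and call the new filling $F'$; see Figure~\ref{fig:flask}. The paraboloid has been stretched into a round-bottomed flask
\[
|t|^2+|u|^2=g(s),\qquad w=0,\qquad\text{with $g>0$ on $[-\delta,\delta]$},
\]
which inherits its orientation and framing. The flask meets $M$ transversely in the two arcs $u=\pm\sqrt{g(s)}$ if $k=2$, and misses $M$ if $k=3$. Hence the critical point $q$ has disappeared, and no new one has been created.

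\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\foreach \sh in {0,5.5}{
\begin{scope}[xshift=\sh cm]
\fill[black!7] (-1,-1.35) rectangle (1,1.35);
\draw[dashed] (-1,-1.35)--(-1,1.35) node[above]{$C_x$};
\draw[dashed] (1,-1.35)--(1,1.35) node[above]{$C_y$};
\end{scope}}
\draw[thick] plot[domain=-1.25:1.25,smooth,variable=\y] ({(\y)*(\y)},{\y});
\draw[thick] (-1,0) circle (0.5);
\node at (-1.75,0) {$\sigma$};
\fill (0,0) circle (1.4pt) node[right]{$q$};
\node at (2.7,0) {$\longrightarrow$};
\begin{scope}[xshift=5.5cm]
\draw[thick] (0.011,0.104)--(-0.511,0.104) arc (12:348:0.5)--(0.011,-0.104);
\draw[thick] plot[domain=0.104:1.25,smooth,variable=\y] ({\y*\y},{\y});
\draw[thick] plot[domain=0.104:1.25,smooth,variable=\y] ({\y*\y},{-\y});
\end{scope}
\end{tikzpicture}
\caption{Rotating these curves about the horizontal $s$-axis gives $F\sqcup\sigma$ and $F'$. For $k=2$, the set $M$ meets the picture in the shaded strip. For $k=3$, it meets the picture only in the part of the $s$-axis inside the strip.}
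\label{fig:flask}
\end{figure}

We claim that $c_z(F')=c_z(F)$ for both $z=x$ and $z=y$. The tube lies away from $C_z$, so it survives in $\phi_z^{-1}(F')$, and neck cutting in $W$ gives
\[
c_z(F')=\sum_{d+e=N-1}c_z\bigl(F(e\bullet)\sqcup\sigma(d\bullet)\bigr).
\]
It suffices to see that $\sigma(d\bullet)$ may be erased at the cost of $\eps_d$, for then only the term with $e=0$ remains. The round three-ball bounded by $\sigma$ misses both $F$ and $C_y$. For $z=y$ we can therefore use the sphere relation. For $z=x$, the preimage of this ball under $\phi_x$ is
\[
S^{k-1}\times\{r^2+|u|^2\le\delta^2/4,\ r\ge0,\ w=0\}.
\]
This region misses the rest of the filling. It exhibits $\phi_x^{-1}(\sigma)$ as a pushed-in copy of $S^{k-1}\times a$, where $a$ is the cell $\{|u|\le\delta/2,\ w=0\}$. When $k=3$ the orientation is the prescribed one, since our choice of $s$-axis orients $\sigma$ as the boundary of its ball. So relation \eqref{eq:cell} applies, and the claim follows.

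Do the same at each critical point over the given value, in disjoint neighborhoods. Neither $c_x$ nor $c_y$ changes, and afterwards every point of $[x,y]$ is regular. Now apply Lemma~\ref{lem:const}.
\end{proof}

\begin{theorem}
\label{thm:handle}
For $k=2,3,4$, the map $\Phi\colon Q\to\Sz(W';L)$ is an isomorphism.
\end{theorem}

\begin{proof}
Call a filling \emph{clear} if its input balls miss $H$. Every filling is isotopic to a clear one. We can further make its surface transverse to $C_0$, flatten the sheets near $C_0$, and push everything else radially out of $H$. Hence $\Phi$ is surjective.

For a clear filling, put $c(F)=c_x(F)$, where $x\in U$ is any regular point. Such points exist by Sard's theorem, and the choice does not matter by Lemma~\ref{lem:move}.

Let $F_\tau$ be an arbitrary isotopy between clear fillings $F_0$ and $F_1$. The centers of the input balls trace out finitely many smooth paths. Since $k\ge2$, the parts of these paths in $H$ project to a compact set of measure zero in $D^k$. Choose an open ball $V\subset U$ whose closure misses this set. Shrink the input balls of $F_0$ toward their centers, so far that the isotopy never carries them into $\pi^{-1}(V)$. This changes neither $c(F_0)$ nor $c(F_1)$, because at both ends it is a replacement inside $W$. By Lemma~\ref{lem:move}, at each time $\tau$ the class $c_x(F_\tau)$ is the same for all regular $x\in V$. A point that is regular at one time is regular at all nearby times, so by Lemma~\ref{lem:const} this class is locally constant in $\tau$. Therefore $c(F_0)=c(F_1)$.

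It follows that $c$ extends to an isotopy invariant of all fillings. It respects multilinearity and replacement: a single isotopy moves all the balls involved off $H$, and these are then relations inside $W$. So $c$ defines a map $\Sz(W';L)\to Q$. Cutting at $x=0$ shows that $c\circ\Phi$ is the identity, and hence $\Phi$ is injective.
\end{proof}

The next statement will not be used.

\begin{corollary}[{\cite[Theorem 1.1]{MWW}}]
Let $k=3$, and let $J$ be the equator of the attaching sphere $S$. Then $\Sz(W';L)$ is the coequalizer of the maps $\Psi_\pm\colon\Sz(W;L\cup J)\to\Sz(W;L)$ that cap $J$ with the hemispheres $\Delta_\pm$.
\end{corollary}

\begin{proof}
The hemispheres are isotopic across the handle, so $\Psi_+$ and $\Psi_-$ agree in $W'$. Conversely, let $D$ be the disk $\Delta_+$, oriented so that $\del D=J$, and orient $S$ to agree with $D$. Then $(\Psi_--\Psi_+)\psi_D^{[d]}(v)=\psi_S^{[d]}(v)-\eps_dv$. By Theorem~\ref{thm:handle}, these elements span the kernel of the surjection $\Sz(W;L)\to\Sz(W';L)$.
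\end{proof}

\subsection{Handle decompositions}
Let $W_1\subseteq W_2\subseteq W_3\subseteq W_4$ be the stages of the decomposition in Theorem~\ref{Thm:main}, and let $K_1,\dots,K_n$ be the components of $K$. As in \cite{MWW}, we take $L$ to lie off the handles of index at least two, so that it is also a link in $\del W_1$. Each sphere $S_j$ is the union of a planar surface $\Sigma_j\subset\del W_1\setminus L$ and of disks parallel to the cores of the $2$-handles.

For $\ell^\pm\in\N^n$, let $K(\ell^-,\ell^+)$ be a standard cable with $\ell_i^-$ negative and $\ell_i^+$ positive strands along $K_i$. Write $|\ell|$ for its total number of strands. The sign-preserving braids $b\in B_{\ell_i^-,\ell_i^+}$ act on $\Sz(W_1;L\cup K(\ell^-,\ell^+))$ by maps $\beta_i(b)$. A standard ribbon along $K_i$ with $d$ dots gives a map $\psi_i^{[d]}$, which adds one strand of each sign.

\begin{definition}[\cite{MN,MWW}]
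The cabled skein lasagna module $\cS(W_1;K,L)$ is the direct sum, over $\alpha\in\Z^n$, of the groups
\[
\cSz(W_1;K,L)=\Bigl(\bigoplus_{\ell^+-\ell^-=\alpha}\Sz\bigl(W_1;L\cup K(\ell^-,\ell^+)\bigr)\{(1-N)|\ell|\}\Bigr)\Big/\bigl(\beta_i(b)v\sim v,\ \ \psi_i^{[d]}(v)\sim\eps_dv\bigr).
\]
\end{definition}

\begin{remark}
\label{rem:frames}
A loop of configurations may turn the frames as well as braid the points. Turning a frame acts trivially, as is implicit in the definition of $\beta_i$ by mapping classes in \cite{MWW}. For completeness we give the reason. One turn alters the framing of a filling by a full twist across a closed curve $\gamma\subset\Sigma$. Framings affect $\KhRN$ and its cobordism maps only through grading shifts. By replacement we may therefore interrupt the twist at one place on $\gamma$, letting it end on two input balls that carry $(\pm1)$-framed unknots labelled $1$. Slide one ball along $\gamma$ until the twisted arc is short. A second replacement erases the arc and both balls.
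\end{remark}

We let $\Sigma_j$ protrude slightly into the attaching regions, stopping short of the other strands. Then $\psi_{\Sigma_j}^{[d]}$ adds the strands $\del\Sigma_j$ to a cable. Any path of configurations returns the result to standard position, and the choice disappears in $\cS(W_1;K,L)$. Finally, since $H_2(W_1)=0$, intersection numbers with the cocores embed $H_2^L(W_2)$ in $\Z^n$.

\begin{theorem}
\label{thm:main}
Let $\alpha'\in H_2^L(W_4)\cong H_2^L(W_2)/([S_1],\dots,[S_p])$, and let $\ap\subseteq H_2^L(W_2)\subseteq\Z^n$ be its preimage. The maps $\psi_{\Sigma_j}^{[d]}$ descend to the cabled skein lasagna module, and capping induces an isomorphism of bigraded groups
\[
\Bigl(\bigoplus_{\alpha\in\ap}\cSz(W_1;K,L)\Bigr)\Big/\bigl(\psi_{\Sigma_j}^{[d]}(v)\sim\eps_dv\bigr)\ \xrightarrow{\ \cong\ }\ \Sz(W_4;L,\alpha'),
\]
where the relations are taken for all $v$, all $1\le j\le p$ and all $0\le d\le N-1$.
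\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:handle} to the $2$-handles one at a time, counting the cables already introduced as part of $L$. The relations of each handle are given by cobordisms over its own attaching region, so they commute with capping in the other handles. Thus $\Sz(W_2;L)$ is the sum of the shifted groups $\Sz(W_1;L\cup\bigcup_iK_i(P_i))$, modulo \eqref{eq:braid} and \eqref{eq:cell} for each handle. Configurations with given numbers of negative and positive points form a connected space, and its loops act through $B_{\ell_i^-,\ell_i^+}$ by Remark~\ref{rem:frames}. Every pair $(P,a)$ is carried to a standard one by an isotopy of $D^2$. So only the standard cables and ribbons need be kept, and capping is an isomorphism
\[
\Phi\colon\cS(W_1;K,L)\xrightarrow{\ \cong\ }\Sz(W_2;L).
\]
Capping turns $\Sigma_j$ into $S_j$. Hence $\psi_{\Sigma_j}^{[d]}$ descends to the left side, and corresponds under $\Phi$ to $\psi_{S_j}^{[d]}$.

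Next apply Theorem~\ref{thm:handle} to the $3$- and $4$-handles, again one at a time. It shows that $\Sz(W_4;L)$ is the quotient of $\Sz(W_2;L)$ by the relations $\psi_{S_j}^{[d]}(v)\sim\eps_dv$. This is the desired isomorphism, summed over $\alpha'$.

A filling at level $\alpha$ caps off to one whose intersection numbers with the cocores are $\alpha$. In particular, the levels outside $H_2^L(W_2)$ contain no fillings. Each relation involves fillings of a single class in $H_2^L(W_4)$, so the isomorphism splits according to $\alpha'$ as stated.
\end{proof}

\section{One-handles}
\label{sec:one}

In \cite{MWW}, Theorem~\ref{Thm:main} is accompanied by a formula for $\Sz(W_1;L)$ with coefficients in a field. We adopt those coefficients and deduce the formula by the same method.

Suppose that $L\subset\del W_1$ is nullhomologous and runs over the $i$th handle $D^1\times D^3$ as $D^1\times E_i$, where $E_i\subset\del D^3$ has $2p_i$ points. Let $R$ be the rest of $L$. Tangles $T_i\subset D^3$ with boundary $E_i$, placed at the feet of the handles, close $R$ up to a link in $S^3$. Recall from \cite{MoWW} that evaluation identifies $\Sz(B^4;-)$ with $\KhRN$. An element of $\KhRN(T_i'\cup\overline{T_i})$ may thus be viewed as a filling of $I\times D^3$. Given a filling of $B^4$ with $T_i$ at one foot and $\overline{T_i'}$ at the other, we can glue this element to either foot. Let $\sim$ identify the two results.

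\begin{theorem}[{\cite[Theorem 1.3]{MWW}}]
Inserting the sheets $D^1\times T_i$ gives an isomorphism
\[
\bigoplus_{T_1,\dots,T_m}\KhRN\Bigl(R\cup\bigsqcup_i(T_i\sqcup\overline{T_i})\Bigr)\bigl\{(N-1)\textstyle\sum_ip_i\bigr\}\Big/\sim\ \ \xrightarrow{\ \cong\ }\ \Sz(W_1;L).
\]
\end{theorem}

\begin{proof}
Treat one handle at a time, using the notation of Section~\ref{sec:handles} with $k=1$. Configurations are now tangles, and $Q$ is the quotient by $\sim$. The map $\Phi$ is well defined because a filling of $I\times D^3$ slides through the handle. It preserves bidegrees because inserting $D^1\times T_i$ lowers the Euler characteristic by $p_i$.

Lemma~\ref{lem:const} still holds: the motion of the boundary contributes the trace of a tangle isotopy at one foot and its inverse at the other, and these cancel under $\sim$. For any two regular points $x,y\in U$, the equality $c_x(F)=c_y(F)$ is the relation $\sim$ for the part of $F$ over $[x,y]$, whether or not this part contains input balls. The proof of Theorem~\ref{thm:handle} now applies with $V=U$. It suffices to shrink the input balls until their projections never cover $U$, so that a regular point exists at each time.
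\end{proof}

\end{document}
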